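\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal Q}
\newcommand{\Qb}{\overline{\mathcal Q}}
\newcommand{\In}{\mathcal I}
\newcommand{\Out}{\mathcal O}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\title[Uniqueness up to gauge for the JMGT equation]{A short proof of uniqueness up to gauge in an inverse problem for the JMGT equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Qiu, Xu, Ye and Zhou on the Jordan--Moore--Gibson--Thompson equation. On a simple Riemannian manifold, the all boundary measurement map determines the nonlinear coefficient $\beta$, and it determines the damping coefficients $\alpha,q$ and the source $F$ up to a gauge. We linearize only to first order, and obtain $\beta$ from the same linear uniqueness theorem that gives the damping coefficients. That theorem is proved with one-term geometric optics approximations, which are never corrected to exact solutions. The proof rests on one $L^2$ energy inequality and on the classical injectivity of the geodesic ray transform.
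\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
This article concerns the recovery of coefficients and a source in the Jordan--Moore--Gibson--Thompson (JMGT) equation. This equation is of third order in time and describes intense ultrasound in a thermally relaxing medium; see the survey \cite{Ka}.

Fix $T>0$ and a compact connected Riemannian manifold $(M,g)$ with smooth boundary and dimension $n\ge2$. Write $\Q=(0,T)\times M$ and $\Gamma=(0,T)\times\partial M$, and call $\Sigma=\{0\}\times\partial M$ the \emph{corner}. The equation is
\begin{equation}\label{JMGT}
\partial_t^3u+\alpha\partial_t^2u-\Delta_g\partial_tu-c^2\Delta_gu+q\partial_tu
=\partial_t\bigl(\beta(\partial_tu)^2\bigr)+F\qquad\text{in }\Q.
\end{equation}
The sound speed $c=c(x)$ is known. The damping coefficients $\alpha,q$, the nonlinear coefficient $\beta$ and the source $F$ are unknown functions of $(t,x)$. All of these, and the solutions of \eqref{JMGT}, are real-valued. With $\nu$ the outward unit normal, the \emph{input} and the \emph{output} of a function $u$ are
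\begin{align*}
\In u&=\bigl(u|_\Gamma,\ u(0,\cdot),\ \partial_tu(0,\cdot),\ \partial_t^2u(0,\cdot)\bigr),\\
\Out u&=\bigl((\partial_t+c^2)\partial_\nu u|_\Gamma,\ u(T,\cdot),\ \partial_tu(T,\cdot),\ \partial_t^2u(T,\cdot)\bigr).
\end{align*}
The \emph{all boundary measurement map} is $\mathcal L_{\alpha,q,\beta,F}:\In u\mapsto\Out u$, where $u$ solves \eqref{JMGT}.

\textbf{Inverse Problem}: How are two quadruples $(\alpha,q,\beta,F)$ related if their measurement maps agree near one input?

We use the function spaces of \cite{QXYZ}. Fix an integer $m>n+1$ and put
\[
E^k=\bigcap_{l=0}^kC^l\bigl([0,T];H^{k-l}(M)\bigr).
\]
The space $R$ of admissible inputs consists of the quadruples
\[
(f,h^{(0)},h^{(1)},h^{(2)})\in H^{m+2}(\Gamma)\times H^{m+2}(M)\times H^{m+1}(M)\times H^m(M)
\]
such that, for $0\le k\le m+1$, we have $f\in C^k([0,T];H^{m+3/2-k}(\partial M))$ and the compatibility condition $\partial_t^kf=h^{(k)}$ holds on $\Sigma$. Here $h^{(k+3)}:=\Delta_gh^{(k+1)}+c^2\Delta_gh^{(k)}$. We give $R$ the topology of the displayed product. The measurement map is \emph{defined} at $d\in R$ if \eqref{JMGT} has a solution $u\in E^{m+2}$ with $\In u=d$. We will see in Section \ref{sec:lin} that there is at most one such solution.

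\subsection{Main results}
From now on, $c\in C^\infty(M)$ is positive and $(M,g)$ is simple: it has strictly convex boundary, no trapped geodesics and no conjugate points. We give new proofs of the following two results, which are Theorem 1.2 and Corollary 1.3 of Qiu, Xu, Ye and Zhou \cite{QXYZ}.

\begin{theorem}\label{main}
For $j=1,2$, let $\alpha_j,q_j,F_j\in E^m$ and $\beta_j\in E^{m+1}$. Suppose that $\mathcal L_{\alpha_1,q_1,\beta_1,F_1}$ and $\mathcal L_{\alpha_2,q_2,\beta_2,F_2}$ are defined and equal on a neighborhood $\mathcal N\subset R$ of some $d_0\in R$. Then $\beta_1=\beta_2=:\beta$, and there is $\psi\in E^{m+2}$ with $\In\psi=0$ and $\Out\psi=0$ such that
\begin{gather}
\alpha_2=\alpha_1+2\beta\partial_t\psi,\qquad q_2=q_1+2\partial_t(\beta\partial_t\psi),\label{gauge1}\\
F_2=F_1+\partial_t^3\psi+\alpha_1\partial_t^2\psi-\Delta_g\partial_t\psi-c^2\Delta_g\psi+q_1\partial_t\psi+\partial_t\bigl(\beta(\partial_t\psi)^2\bigr).\label{gauge2}
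\end{gather}
\end{theorem}

\begin{corollary}\label{cor}
In Theorem \ref{main}, the two quadruples $(\alpha_j,q_j,\beta_j,F_j)$ coincide in each of these cases:
\begin{enumerate}
\item[(i)] $\alpha_1=\alpha_2$ and $\beta$ has no zero in $\Q$;
\item[(ii)] $q_1=q_2$ and $\beta$ has no zero in $\Q$;
\item[(iii)] $F_1=F_2$.
\end{enumerate}
\end{corollary}

Here, as in \cite[Theorem 1.2]{QXYZ}, the hypothesis includes that the two maps are defined near $d_0$. A separate result on the forward problem, \cite[Theorem 1.1]{QXYZ}, gives conditions for this. For its sake, that paper also requires some time derivatives of the unknowns to vanish on $\Sigma$. We use neither that result nor this requirement.

\subsection{Related works and previous literature}
Two kinds of linearization are common in inverse problems for nonlinear equations. Isakov \cite{Is} differentiates the measurement map once, at a variable solution, and applies a uniqueness theorem for the linear equation. The higher order method, which goes back to Kurylev, Lassas and Uhlmann \cite{KLU}, differentiates several times at a fixed solution.

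For the JMGT equation, the paper \cite{FYY} recovers a time-dependent nonlinearity from the all boundary measurement map, and \cite{QXYZ0} recovers nonlinear coefficients from the Dirichlet-to-Neumann map. The paper \cite{FQZZ} proves stability for time-independent coefficients by finite-difference linearization. In a nonlocal version of the equation, one linearization is known to determine the nonlinearity \cite{FYZ}. Gauges in nonlinear inverse source problems are studied in \cite{KLL,LLPT,LL}.

The only earlier proof of Theorem \ref{main} known to us is that of \cite{QXYZ}. It constructs exact geometric optics solutions of the linearized equation and of its adjoint, with two-term amplitudes and remainders of size $O(\rho^{-1})$ at frequency $\rho$. It inverts attenuated ray transforms by the perturbation theorem of \cite{FSU}. It then finds $\beta$ from the second linearization, by two more rounds of geometric optics. We keep the reduction to integrals over light rays, and simplify the proof in three ways.

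\begin{enumerate}
\item \emph{There is no second linearization.} The first linearizations agree at an open set of inputs. It follows that the common linearized operator $P$ has the same measurements as $P+(\beta_1-\beta_2)\partial_t$, so the linear theorem itself gives $\beta_1=\beta_2$.
\item \emph{No boundary value problem is solved.} Difference quotients of the given solutions replace solutions of the linearized equation, and an explicit function replaces the adjoint solution. This removes the linear existence theory, the higher order energy estimates, the differentiability of the solution map, the second amplitude and the decay estimate for the remainder.
\item \emph{Only the unweighted ray transform is inverted.} Its injectivity, which \cite{QXYZ} also uses, is the one result from inverse problems that we quote.
\end{enumerate}

Several ingredients are borrowed. The first item follows Isakov's method and is closest to the elliptic argument of Johansson, Nurminen and Salo \cite{JNS}. They show that the difference of the two solutions does not depend on the data and then use Runge approximation, where we apply the linear theorem again. Viewing the linearized equation as a wave equation coupled to an ordinary differential equation is standard; compare \cite{KLM}. The phase and the leading amplitudes are those of \cite{KO,FYY,QXYZ}, and we integrate the exponential weight along rays as in \cite{QXYZ}. The reduction of the light ray transform to the geodesic ray transform in Lemma \ref{ray} is known from \cite{FIKO,FIO}; see \cite{BMO} for a formulation with time moments.

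Section \ref{sec:lin} contains the energy estimate and the linearization, and Section \ref{sec:go} the geometric optics approximations. The linear uniqueness theorem is proved in Section \ref{sec:uniq}. Theorem \ref{main} and Corollary \ref{cor} are deduced from it in Section \ref{sec:proof}.

\section{Energy estimate and linearization of the JMGT equation}\label{sec:lin}

In this section, we turn the hypothesis of Theorem \ref{main} into a statement about linear operators. We write $\|\cdot\|$ for the norm of $L^2(\Q)$ and $\Box=\partial_t^2-\Delta_g$. Note that $E^k\subset H^k(\Q)$. Since $m\ge n+2$, the spaces $H^m(\Q)$ and $H^{m+1}(\Q)$ are Banach algebras, and the embeddings $H^m(\Q)\subset C^1(\Qb)$ and $H^{m+2}(\Q)\subset C^3(\Qb)$ are compact.

By an \emph{MGT operator} we mean an operator
\begin{equation}\label{MGT}
P=(\partial_t+c^2)\Box+\gamma\partial_t^2+b\partial_t,\qquad \gamma,b\in C(\Qb;\mathbb R).
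\end{equation}

\begin{lemma}\label{energy}
If $z\in C^3(\Qb)$ and $\In z=0$, then
\[
\|z\|+\|\partial_tz\|+\|\partial_t^2z\|\le C\|Pz\|.
\]
The constant is uniform for $\gamma,b$ in bounded subsets of $C(\Qb)$.
\end{lemma}

\begin{proof}
We may assume that $z$ is real. The functions $w=\partial_tz$ and $\zeta=\Box z$ satisfy
\[
\Box w=\partial_t\zeta=Pz-c^2\zeta-\gamma\partial_tw-bw.
\]
The energy $\mathcal E(t)=\int_M\bigl((\partial_tw)^2+|\nabla_gw|^2+w^2+\zeta^2\bigr)dV_g$ vanishes at $t=0$. Since $\partial_tw=0$ on $\Gamma$,
\[
\mathcal E'=2\int_M(\partial_tw\,\Box w+w\,\partial_tw+\zeta\,\partial_t\zeta)\,dV_g\le C\mathcal E+\int_M(Pz)^2\,dV_g.
\]
Gr\"onwall's inequality gives $\|w\|+\|\partial_tw\|\le C\|Pz\|$. Finally, $\|z\|\le T\|w\|$.
\end{proof}

The linearization of the $j$th equation \eqref{JMGT} at a real function $u\in C^3(\Qb)$ is
\[
P_j[u]v=\partial_t^3v+\alpha_j\partial_t^2v-\Delta_g\partial_tv-c^2\Delta_gv+q_j\partial_tv-2\partial_t(\beta_j\,\partial_tu\,\partial_tv).
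\]
This is the MGT operator with coefficients
\begin{equation}\label{coeff}
\gamma=\alpha_j-c^2-2\beta_j\partial_tu,\qquad b=q_j-2\partial_t(\beta_j\partial_tu).
\end{equation}
They are affine in $u$, and they lie in $H^m(\Q)$ if $u\in E^{m+2}$. The $j$th equation reads $P_j[u/2]u=F_j$. Factoring a difference of squares, we see that any two of its solutions $u,u'\in C^3(\Qb)$ satisfy
\begin{equation}\label{midpoint}
P_j\bigl[\tfrac12(u+u')\bigr](u'-u)=0.
\end{equation}
By Lemma \ref{energy}, a solution in $C^3(\Qb)$ is therefore determined by its input.

Let $\mathcal S$ be the Fr\'echet space of real functions in $C^\infty(\Qb)$ that vanish to infinite order on $\Sigma$. Their inputs satisfy the compatibility conditions trivially, so $\In$ maps $\mathcal S$ continuously into $R$. We say that two MGT operators $P_1,P_2$ \emph{have the same measurements} if, for every $U\in\mathcal S$, there are functions $v_1^\tau,v_2^\tau\in C^3(\Qb)$, defined for small $\tau>0$, with
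\begin{equation}\label{same}
\In v_1^\tau=\In v_2^\tau=\In U,\qquad \Out v_1^\tau=\Out v_2^\tau,\qquad \lim_{\tau\to0}\|P_jv_j^\tau\|=0\quad(j=1,2).
\end{equation}

Under the hypothesis of Theorem \ref{main}, there is an open neighborhood $\mathcal W$ of $0$ in $\mathcal S$ such that $d_0+\In V\in\mathcal N$ for all $V\in\mathcal W$. Let $u_j^V\in E^{m+2}$ be the solution of the $j$th equation with input $d_0+\In V$. Then $\Out u_1^V=\Out u_2^V$.

\begin{lemma}\label{linearize}
There is a nonempty open set $\mathcal V\subset\mathcal W$ such that $P_1[u_1^V]$ and $P_2[u_2^V]$ have the same measurements for every $V\in\mathcal V$. More precisely, these operators satisfy \eqref{same} with
\begin{equation}\label{quotient}
v_j^\tau=\tau^{-1}\bigl(u_j^{V+\tau U}-u_j^V\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first choose $\mathcal V$ so that the maps $V\mapsto u_j^V$ are continuous from $\mathcal V$ to $C^3(\Qb)$. For $K\in\mathbb N$, let $\mathcal W_K$ be the set of $V\in\mathcal W$ with $\|u_j^V\|_{H^{m+2}(\Q)}\le K$ for $j=1,2$. Suppose that $V_k\in\mathcal W_K$ and $V_k\to V\in\mathcal W$. Every subsequence of $u_j^{V_k}$ has a further subsequence that converges weakly in $H^{m+2}(\Q)$ and strongly in $C^3(\Qb)$. The limit solves the $j$th equation with input $d_0+\In V$, so it is $u_j^V$. Thus $\mathcal W_K$ is closed in $\mathcal W$, and both maps are continuous on it. By Baire's theorem, some $\mathcal W_K$ has nonempty interior $\mathcal V$.

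Now let $V\in\mathcal V$ and $U\in\mathcal S$. Only the limit in \eqref{same} needs proof. By \eqref{midpoint},
\begin{equation}\label{Ptau}
P_j^\tau v_j^\tau=0,\qquad\text{where }P_j^\tau=\tfrac12\bigl(P_j[u_j^{V+\tau U}]+P_j[u_j^V]\bigr).
\end{equation}
As $\tau\to0$, the coefficients of $P_j^\tau$ converge uniformly to those of $P_j[u_j^V]$. Lemma \ref{energy}, applied to $P_j^\tau$ and $v_j^\tau-U$, shows that $\partial_tv_j^\tau$ and $\partial_t^2v_j^\tau$ stay bounded in $L^2(\Q)$. Hence $P_j[u_j^V]v_j^\tau=(P_j[u_j^V]-P_j^\tau)v_j^\tau\to0$ in $L^2(\Q)$.
\end{proof}

\section{Geometric optics}\label{sec:go}

In this section and the next, $P_1$ and $P_2$ are arbitrary MGT operators whose coefficients $\gamma_j,b_j$ lie in $H^m(\Q)$.

\subsection{The phase and the amplitudes}
We recall some standard geometry; see \cite[Section 3.8]{PSU}. On a simple manifold, each exponential map is a diffeomorphism from its domain onto the manifold. Moreover, $M$ lies in the interior of a larger simple manifold $\widetilde M$.

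Fix $y\in\partial\widetilde M$ and use polar coordinates $x=\exp_y(r\theta)$, in which $dV_g=\mu\,dr\,d\theta$ and $\Delta_gr=\partial_r\log\mu$. Let $\Theta$ be the open set of directions $\theta$ whose geodesic meets the interior of $M$. Two points of $M$ are joined by a geodesic in $M$ and by no other geodesic in $\widetilde M$. So for $\theta\in\Theta$ the geodesic meets $M$ in one segment $r_-(\theta)\le r\le r_+(\theta)$. By strict convexity, this segment meets $\partial M$ only at its endpoints, and transversally. In particular, $r_\pm$ are smooth.

Our phase is $s=t-r$. In the coordinates $(s,r,\theta)$, the vector field $X=\partial_t+\nabla_gr$ is differentiation in $r$. The light ray with parameters $(s,\theta)\in\mathbb R\times\Theta$ lies in $\Qb$ exactly for $r$ in the possibly empty interval
\[
\ell(s,\theta)=[r_-(\theta),r_+(\theta)]\cap[-s,T-s].
\]
It misses the corner $\Sigma$ when $(s,\theta)$ belongs to
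\[
\Omega=\{(s,\theta)\in\mathbb R\times\Theta:\ s\ne-r_\pm(\theta)\},
\]
which is open and dense in $\mathbb R\times\Theta$.

Extend $\gamma_j$ to a real $H^m$ function with compact support in the interior of $\mathbb R\times\widetilde M$. In the coordinates $(s,r,\theta)$, put $G_j=\int_0^r\gamma_j(s,r',\theta)\,dr'$. Then $G_j\in H^m(\Q)$ and $XG_j=\gamma_j$. For $\chi\in C_c^\infty(\Omega)$, we define
\begin{equation}\label{amplitudes}
A=\chi(s,\theta)\,\mu^{-1/2}\ee^{-G_2/2},\qquad B=\mu^{-1/2}\ee^{G_1/2}.
\end{equation}
Both lie in the algebra $H^m(\Q)$, and $A$ vanishes near $\Sigma$. With $D=2X+\Delta_gr=2\mu^{-1/2}X\mu^{1/2}$, they satisfy the transport equations
\begin{equation}\label{transport}
(D+\gamma_2)A=0,\qquad (D-\gamma_1)B=0.
\end{equation}

\subsection{Estimates of the errors}
Below, $\partial_t$ is always taken at fixed $x$. Constants may depend on $y$ and $\chi$, but not on the frequency $\rho\ge1$.

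\begin{lemma}\label{go}
We have $\|P_2(\ee^{\ii\rho s}A)\|\le C\rho$. Moreover, there is $C$ such that every $z\in C^3(\Qb)$ with $\In z=0$ and $\Out z=0$ satisfies
\begin{equation}\label{test}
\Bigl|\int_\Q(P_1z)\,\ee^{-\ii\rho s}B\,dV_g\,dt\Bigr|\le\frac C\rho\,\|P_1z\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla_gr|=1$, we have $\ee^{-\ii\rho s}\Box\,\ee^{\ii\rho s}=\Box+\ii\rho D$. Let $P_1^*$ be the transpose of $P_1$. Reading functions as multiplication operators, we obtain
\begin{align*}
\ee^{-\ii\rho s}P_2\,\ee^{\ii\rho s}&=(\partial_t+\ii\rho+c^2)(\Box+\ii\rho D)+\gamma_2(\partial_t+\ii\rho)^2+b_2(\partial_t+\ii\rho),\\
\ee^{\ii\rho s}P_1^*\,\ee^{-\ii\rho s}&=(\Box-\ii\rho D)(-\partial_t+\ii\rho+c^2)+(\partial_t-\ii\rho)^2\gamma_1-(\partial_t-\ii\rho)b_1.
\end{align*}
These are quadratic in $\rho$, with leading coefficients $-(D+\gamma_2)$ and $D-\gamma_1$. So \eqref{transport} gives the first claim, and also
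\[
P_1^*(\ee^{-\ii\rho s}B)=\ee^{-\ii\rho s}(\rho B_1+B_0).
\]
Here $B_1$ involves at most two derivatives of $B,\gamma_1B,b_1B\in H^m(\Q)$, and $B_0$ at most three. As $m\ge4$, we have $B_1\in H^2(\Q)$ and $B_0\in H^1(\Q)$.

On $\Gamma$, the function $\partial_\nu z$ solves $(\partial_t+c^2)\partial_\nu z=0$ and vanishes at $t=0$. Thus $z=\partial_\nu z=0$ on $\Gamma$, while $z=\partial_tz=\partial_t^2z=0$ at $t=0$ and $t=T$. We can therefore integrate by parts without boundary terms, first to transpose $P_1$ and then in $t$. The integral in \eqref{test} becomes
\[
\int_\Q z\,(\rho B_1+B_0)\,\ee^{-\ii\rho s}\,dV_g\,dt
=-\frac1\rho\int_\Q\bigl(\partial_t^2(zB_1)+\ii\,\partial_t(zB_0)\bigr)\ee^{-\ii\rho s}\,dV_g\,dt.
\]
Now \eqref{test} follows from the Cauchy--Schwarz inequality and Lemma \ref{energy}.
\end{proof}

\section{Unique recovery of the coefficients of an MGT operator}\label{sec:uniq}

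The goal of this section is the following result. Taking exact solutions in \eqref{same}, one recovers \cite[Theorem 4.1]{QXYZ} from it.

\begin{theorem}\label{linear}
Let $P_1,P_2$ be MGT operators with coefficients $\gamma_j,b_j\in H^m(\Q)$. If they have the same measurements, then $P_1=P_2$.
\end{theorem}

We use the injectivity of the geodesic ray transform, which goes back to Mukhometov \cite{Mu}, in the form given by \cite[Theorems 1 and 2]{IK}: \emph{on a simple manifold of dimension at least two, a Lipschitz function that integrates to zero over all maximal geodesics is zero.}

\begin{lemma}\label{ray}
Let $p\in C^1(\Qb)$. Suppose that
\[
\int_{\ell(s,\theta)}p\bigl(s+r,\exp_y(r\theta)\bigr)\,dr=0
\]
for all $y\in\partial\widetilde M$ and $(s,\theta)\in\mathbb R\times\Theta$. Then $p=0$.
\end{lemma}

\begin{proof}
The moments $p_k(x)=\int_0^Tt^kp(t,x)\,dt$ lie in $C^1(M)$. Multiply the hypothesis by $s^k$, integrate over $s\in\mathbb R$ and substitute $s=t-r$. This gives
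\[
\sum_{l=0}^k\binom kl\int_{r_-(\theta)}^{r_+(\theta)}(-r)^{k-l}p_l\bigl(\exp_y(r\theta)\bigr)\,dr=0.
\]
Every nonconstant maximal geodesic of $M$ occurs here, since it can be continued backwards to $\partial\widetilde M$. So if $p_l=0$ for all $l<k$, then $p_k$ has zero ray transform, and $p_k=0$. By induction all moments vanish, and $p=0$ by the Weierstrass approximation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Fix $y$ and $\chi$, and put $U_\rho=(\ii\rho)^{-1}\ee^{\ii\rho s}A$. This function lies in $H^3(\Q)$ and vanishes near $\Sigma$. Hence, for each $\rho$, there is $U\in\mathcal S+\ii\mathcal S$ with $\|U-U_\rho\|_{H^3(\Q)}\le1$. Apply \eqref{same} to the real and imaginary parts of $U$ and take $\tau$ small. We obtain $v_1,v_2\in C^3(\Qb)$, depending on $\rho$, with
\[
\In v_1=\In v_2=\In U,\qquad\Out v_1=\Out v_2,\qquad\|P_jv_j\|\le\rho^{-1}.
\]
By Lemma \ref{go} we have $\|P_2U_\rho\|\le C$, and so $\|P_2(v_2-U)\|\le C$. Lemma \ref{energy} then bounds the first two time derivatives of $v_2-U$, and hence of $v_2-U_\rho$, in $L^2(\Q)$. Therefore
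\begin{equation}\label{v2}
\partial_tv_2=\ee^{\ii\rho s}A+w,\qquad\|w\|+\|\partial_tw\|\le C,
\end{equation}
where $w=(\ii\rho)^{-1}\ee^{\ii\rho s}\partial_tA+\partial_t(v_2-U_\rho)$. The function $z=v_2-v_1$ has zero input and output, and
\begin{equation}\label{Pz}
P_1z=(\gamma_1-\gamma_2)\partial_t^2v_2+(b_1-b_2)\partial_tv_2+O_{L^2}(\rho^{-1}).
\end{equation}

\textbf{Recovery of $\gamma$:} Let $p=\gamma_1-\gamma_2$. By \eqref{v2} and \eqref{Pz}, we have $P_1z=\ii\rho\,p\,\ee^{\ii\rho s}A+O_{L^2}(1)$. Insert this in \eqref{test}, divide by $\rho$ and let $\rho\to\infty$. Since $dV_g\,dt=\mu\,dr\,ds\,d\theta$, we get
\begin{equation}\label{identity}
0=\int_\Q pAB\,dV_g\,dt=\int_\Omega\chi(s,\theta)\Bigl(\int_{\ell(s,\theta)}p\,\ee^{(G_1-G_2)/2}\,dr\Bigr)ds\,d\theta.
\end{equation}
The inner integral is continuous on $\mathbb R\times\Theta$, and $\chi\in C_c^\infty(\Omega)$ is arbitrary. So the inner integral vanishes on $\Omega$, and then on all of $\mathbb R\times\Theta$. Because $p=X(G_1-G_2)$, it is twice the increment of $\ee^{(G_1-G_2)/2}$ over $\ell(s,\theta)$. Thus the real function $G_1-G_2$ also has zero increment, that is, $\int_{\ell(s,\theta)}p\,dr=0$. As $y$ is arbitrary, Lemma \ref{ray} gives $\gamma_1=\gamma_2$.

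\textbf{Recovery of $b$:} We may now take $G_1=G_2$. Let $p=b_1-b_2$. Then
\[
P_1z=p\,(\ee^{\ii\rho s}A+w)+O_{L^2}(\rho^{-1})
\]
is bounded in $L^2(\Q)$, and \eqref{test} gives
\[
\int_\Q pAB\,dV_g\,dt+\int_\Q pBw\,\ee^{-\ii\rho s}\,dV_g\,dt=O(\rho^{-1}).
\]
By \eqref{v2}, the function $pBw$ is bounded in $H^1(0,T;L^2(M))$, and so are its values at $t=0,T$ in $L^2(M)$. One integration by parts in $t$ shows that the second integral is $O(\rho^{-1})$. Hence \eqref{identity} holds again, now with exponential factor $1$, and Lemma \ref{ray} gives $b_1=b_2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We apply Theorem \ref{linear} twice: first to identify the linearized operators, and then to identify $\beta$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{linearize} and Theorem \ref{linear},
\begin{equation}\label{equal}
P_1[u_1^V]=P_2[u_2^V]\qquad\text{for all }V\in\mathcal V.
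\end{equation}
Fix $V\in\mathcal V$ and call this operator $P$. Let $U\in\mathcal S$, take $\tau$ so small that $V+\tau U\in\mathcal V$, and let $v_j^\tau$ be the difference quotients \eqref{quotient}.

Averaging \eqref{equal} at $V$ and at $V+\tau U$ gives $P_1^\tau=P_2^\tau$ in \eqref{Ptau}. So $v_1^\tau$ and $v_2^\tau$ solve the same linear equation with the same input, and $v_1^\tau=v_2^\tau=:v^\tau$ by Lemma \ref{energy}. Subtracting the same two identities and comparing the coefficients $\gamma$ in \eqref{coeff}, we find
\[
(\beta_1-\beta_2)\,\partial_tv^\tau=0.
\]
Consequently,
\[
\bigl(P+(\beta_1-\beta_2)\partial_t\bigr)v^\tau=Pv^\tau\to0\qquad\text{in }L^2(\Q)\text{ as }\tau\to0.
\]
Since $U$ is arbitrary, the MGT operators $P$ and $P+(\beta_1-\beta_2)\partial_t$ have the same measurements. Theorem \ref{linear} gives $\beta_1=\beta_2=:\beta$.

Put $\psi=u_2^V-u_1^V\in E^{m+2}$. Then $\In\psi=0$ and $\Out\psi=0$, and by \eqref{coeff} the identity \eqref{equal} is exactly \eqref{gauge1}. In turn, \eqref{gauge1} says that $P_2[u]=P_1[u-\psi]$ for all $u$. Hence every real $u\in C^3(\Qb)$ satisfies
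\begin{equation}\label{shift}
\begin{aligned}
P_2\bigl[\tfrac12(u+\psi)\bigr](u+\psi)&=P_1\bigl[\tfrac12(u-\psi)\bigr](u+\psi)\\
&=P_1[u/2]u+P_1[0]\psi+\partial_t\bigl(\beta(\partial_t\psi)^2\bigr).
\end{aligned}
\end{equation}
For $u=u_1^V$, the left side is $F_2$ and $P_1[u/2]u=F_1$. This is \eqref{gauge2}.
\end{proof}

\begin{remark}
By \eqref{shift}, the map $u\mapsto u+\psi$ takes every solution of the first equation to a solution of the second with the same input and output. In particular, $\psi$ is also the difference of the two solutions with input $d_0$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
It is enough to show that $\psi=0$.

\textbf{Cases i and ii}: By \eqref{gauge1}, either $\beta\partial_t\psi$ or its time derivative vanishes. Since $\partial_t\psi=0$ at $t=0$, we get $\beta\partial_t\psi=0$ in both cases. Thus $\partial_t\psi=0$, and $\psi=0$ because $\psi(0,\cdot)=0$.

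\textbf{Case iii}: Here \eqref{gauge2} reads $P_1[-\psi/2]\psi=0$, so $\psi=0$ by Lemma \ref{energy}.
\end{proof}

\end{document}
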